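# A short proof of the uniqueness and ideal structure theorem for the $C^*$-algebras of free Hilbert bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a finite projective Hilbert bimodule over a unital $C^*$-algebra $\mathcal A$. Kajiwara, Pinzari and Watatani proved that if $X$ is $(I)$-free, then a representation of $\mathcal O_X$ is faithful as soon as it is faithful on $\mathcal A$. They also determined the ideals of $\mathcal O_X$ when $X$ is $(II)$-free. We give a short, self-contained proof of their whole theorem. We work with matrices of all sizes over $\mathcal O_X$ at once. There the triangle inequality gives the required estimate up to error terms, and $(I)$-freeness makes this estimate improve itself until the errors disappear. Fullness of $X$ is not needed.

## 1. Introduction

Pimsner's algebra $\mathcal O_X$ of a Hilbert bimodule $X$ over $\mathcal A$ [Pi] includes crossed products by $\mathbb Z$ and Cuntz–Krieger algebras as special cases. For the latter, uniqueness and the ideal structure are governed by conditions $(I)$ and $(II)$ of [CK, Cu2]. Kajiwara, Pinzari and Watatani found analogues of these conditions for finite projective bimodules and extended both results [KPW, Theorem 4.3]. The purpose of this note is to simplify the proof of their theorem, which is Theorem 4.2 below.

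As in Cuntz's work [Cu], the main point is the estimate
$$\|B_0\|\le\|\varphi(B)\|, \tag{1.1}$$
where $\varphi$ is a representation faithful on $\mathcal A$ and $B_0$ is the component of $B$ of degree zero. The proof in [KPW] uses a norm formula for finite rank module operators, and an extension of that formula stated without proof, to carry the hypothesis from $\mathcal A$ to the algebras $\mathcal L(X^{\otimes p})$. It then constructs products $T\sigma^r(T)\cdots\sigma^{qr}(T)$ which almost annihilate a given degree. Uniqueness of the norm is deduced from a result of [DR]. The classification of ideals takes two further analytic arguments, one with Cesàro sums and one with distances in an inductive limit.

Later results on uniqueness and ideals start from other hypotheses, such as aperiodicity [KS], topological freeness [CKO], Condition (S) [ET] or central freeness [MS]. To use them here one would first have to derive those hypotheses from $(I)$- or $(II)$-freeness. We know of no simpler proof of the theorem in the literature than the original one.

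Our proof has three steps and uses none of the tools just listed.

First, the map $B\mapsto(u_i^*Bu_j)_{i,j}$, defined by a basis of $X$, preserves every norm in question. Its iterates turn an element of degree zero into a matrix over $\mathcal A$ (§3). So the hypothesis can be used exactly as it is stated.

Second, (1.1) holds trivially for self-adjoint matrices if we add $\sum_{k\ge1}t_k\|B_k\|$ to the right side, with $t_k=2$. One compression shows that any valid weight $t_k$ can be multiplied by a fixed number $c_k<1$. Hence the error terms can be dropped.

Third, uniqueness shows that every ideal lying over a given ideal $J$ of $\mathcal A$ is the kernel of one and the same homomorphism. This gives both directions of the ideal correspondence.

Several ingredients are borrowed. Compression by the operators $T_k$, the identity (3.1), and the application of uniqueness to the quotient bimodules come from [KPW]. The map of §3 is the familiar one behind $\mathcal O_n\cong M_n(\mathcal O_n)$; an approximate reduction of the same kind, by a single vector, appears in [ET, §3]. Factoring through the algebra of a quotient is standard in the study of gauge-invariant ideals [BPRS, FMR]. Improving an inequality by applying it to a transformed argument is a general device in analysis, described for example in [Ta]. Our contribution is the self-improving inequality (4.4) and the resulting short route to the full theorem.

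## 2. Bimodules and their Representations

Throughout, $\mathcal A$ is a unital $C^*$-algebra and $X$ is a right Hilbert $\mathcal A$-module with a left action given by a unital injective $^*$-homomorphism $\mathcal A\to\mathcal L(X)$. We assume that $X$ is finite projective. This means that it has a *basis* $u_1,\dots,u_n$, with $x=\sum_iu_i(u_i|x)$ for all $x\in X$.

A *representation* $(V,\rho)$ of $X$ in a unital $C^*$-algebra $\mathcal D$ consists of a linear map $V:X\to\mathcal D$ and a unital $^*$-homomorphism $\rho:\mathcal A\to\mathcal D$ such that
$$V_{axa'}=\rho(a)V_x\rho(a'),\qquad V_x^*V_y=\rho((x|y)).$$
Its *support* is $\sum_iV_{u_i}V_{u_i}^*$, a projection independent of the basis. The algebra $\mathcal O_X$ is the universal $C^*$-algebra generated by a representation with support $I$. We recall the standard proof that it contains $\mathcal A$.

**2.1. Lemma** ([Pi]). *The canonical map $\mathcal A\to\mathcal O_X$ is injective.*

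*Proof.* On the Fock module $\bigoplus_{m\ge0}X^{\otimes m}$, the creation operators and the left action of $\mathcal A$ form a representation. Its support is $I$ minus the rank one projection onto $X^{\otimes0}=\mathcal A$, so it has support $I$ modulo the compact operators. By induction on $m$, $\mathcal A$ acts faithfully, hence isometrically, on each $X^{\otimes m}$. The restrictions of a compact operator to $X^{\otimes m}$ tend to zero in norm. Thus no nonzero element of $\mathcal A$ acts compactly. ∎

We therefore regard $\mathcal A$ and $X$ as subspaces of $\mathcal O_X$, with $x^*y=(x|y)$. Products of subspaces denote linear spans of products, and $X^0=\mathcal A$. For a word $\mu=(i_1,\dots,i_k)$ put $u_\mu=u_{i_1}\cdots u_{i_k}$. Then $\sum_{|\mu|=k}u_\mu u_\mu^*=I$.

The spaces $X^r(X^s)^*$ span a dense $^*$-subalgebra ${}^0\mathcal O_X$. Universality gives an action $\gamma$ of $\mathbb T$ with $\gamma_z(x)=zx$ and $\gamma_z(a)=a$. It grades ${}^0\mathcal O_X$, with $X^r(X^s)^*$ in degree $r-s$. We write $B_k$ for the component of $B$ of degree $k$. The average $m_0=\int_{\mathbb T}\gamma_z\,dz$ is a faithful conditional expectation onto the fixed point algebra $\mathcal O_X^{(0)}$, and $m_0(B)=B_0$ on ${}^0\mathcal O_X$. In particular, the elements $B_0$ are dense in $\mathcal O_X^{(0)}$.

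**Remark.** In [KPW] the subspace $X^q(X^p)^*$ is written $\mathcal L(X^{\otimes p},X^{\otimes q})$. Indeed, multiplication identifies $X^{\otimes p}$ with $X^p$, and an adjointable map $S:X^p\to X^q$ is left multiplication by a unique element of $\mathcal O_X$, namely $\sum_{|\mu|=p}S(u_\mu)u_\mu^*$. This identification respects products and adjoints, so it is completely isometric. It serves only to match our notation with theirs.

## 3. Two Canonical Maps

The first map, $\sigma(T)=\sum_iu_iTu_i^*$, enters the definition of freeness. We need just one identity for it. If $T\in\mathcal O_X$ commutes with $\mathcal A$ and $x\in X^k$, then $u_\mu^*x\in\mathcal A$ for $|\mu|=k$, and so
$$\sigma^k(T)\,x=\sum_{|\mu|=k}u_\mu T\,u_\mu^*x=\sum_{|\mu|=k}u_\mu u_\mu^*x\,T=xT. \tag{3.1}$$

The second map acts on matrices, by which we mean finite square matrices of arbitrary size with their $C^*$-norms. Homomorphisms, the projections $B\mapsto B_k$, and multiplication by elements of $\mathcal O_X$ are applied entrywise. For an $m\times m$ matrix $B$ over $\mathcal O_X$, define the $nm\times nm$ matrix
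$$\delta(B)=(u_i^*Bu_j)_{i,j=1}^n.$$
It is self-adjoint if $B$ is.

**3.1. Lemma.** *Let $B$ be a matrix over ${}^0\mathcal O_X$.*

(a) *$\|\varphi(\delta(B))\|=\|\varphi(B)\|$ for every $^*$-homomorphism $\varphi$ from $\mathcal O_X$ to a $C^*$-algebra. In particular $\|\delta(B)\|=\|B\|$.*

(b) *$\delta(B)_k=\delta(B_k)$ for all $k$. If $k\ge0$, then $\delta^p(B_k)$ has entries in $X^k$ for all large $p$.*

*Proof.* (a) The block row $U=(u_1I_m\ \cdots\ u_nI_m)$ satisfies $UU^*=I_m$. Hence $U$ is a contraction, $\delta(B)=U^*BU$ and $B=U\delta(B)U^*$. Apply $\varphi$ to these two equations.

(b) The map $b\mapsto u_i^*bu_j$ preserves degrees. It sends $X^{s+k}(X^s)^*$ into $X^{s+k-1}(X^{s-1})^*$ when $s\ge1$, and it sends $X^k$ into itself. ∎

## 4. Uniqueness and Ideals

For a closed ideal $J$ of $\mathcal A$, put
$$J_X=\{a\in\mathcal A:(x|ay)\in J\text{ for all }x,y\in X\},\qquad X_J=\{x\in X:(x|x)\in J\}.$$
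The ideal $J$ is *$X$-invariant* if $J\subseteq J_X$.

By the Cauchy–Schwarz inequality, $x\in X_J$ if and only if $(y|x)\in J$ for all $y\in X$. So $X_J$ is a closed sub-bimodule containing $XJ$, and $aX\subseteq X_J$ exactly when $a\in J_X$. It follows that if $J_X=J\ne\mathcal A$, then $X/X_J$ is a bimodule over $\mathcal A/J$ with faithful left action and inner product $(x|y)+J$. The images of the $u_i$ form a basis, and expansion in this basis shows completeness. Thus §§2–3 apply to $X/X_J$.

**4.1. Definition** ([KPW]). The bimodule $X$ is *$(I)$-free* if for each $k\ge1$ there is an element $T_k$ of norm one, lying in some $X^{q_k}(X^{p_k})^*$ and commuting with $\mathcal A$, such that
$$a\mapsto aT_k^*T_k\ \text{ is completely isometric on }\mathcal A, \tag{4.1}$$
$$c_k:=\|T_k^*\sigma^k(T_k)\|<1. \tag{4.2}$$
It is *$(II)$-free* if $X/X_J$ is $(I)$-free for every closed ideal $J\neq\mathcal A$ with $J_X=J$.

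**4.2. Theorem.** *Let $(V,\rho)$ be a representation of $X$ in $\mathcal D$ with support $I$, and let $\varphi:\mathcal O_X\to\mathcal D$ be the induced $^*$-homomorphism.*

(i) *Suppose that $\rho$ is injective. Then $\varphi$ is injective on $\mathcal O_X^{(0)}$. If moreover $X$ is $(I)$-free, then:*

1. *$\varphi$ is injective. Hence it maps ${}^0\mathcal O_X$ isomorphically onto the $^*$-algebra generated by $\rho(\mathcal A)$ and $V(X)$, which is generated by $V(X)$ alone if $X$ is full.*
2. *${}^0\mathcal O_X$ has only one $C^*$-norm.*

(ii) *Suppose that $X$ is $(II)$-free. Then:*

1. *The maps*
$$\mathcal J\mapsto\mathcal J\cap\mathcal A,\qquad J\mapsto\overline{\operatorname{span}}\,\{X^rJ(X^s)^*:r,s\ge0\}$$
*are mutually inverse, inclusion preserving bijections between the closed ideals of $\mathcal O_X$ and the closed ($X$-invariant) ideals $J$ of $\mathcal A$ with $J_X=J$.*
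2. *If $\mathcal J$ corresponds to $J$, then $\mathcal O_X/\mathcal J\cong\mathcal O_{X/X_J}$ canonically. (For $J=\mathcal A$ both sides are zero.)*

*Proof.* (i) Since $\rho$ is injective, $\varphi$ is isometric on matrices over $\mathcal A$. For a matrix $B$ over ${}^0\mathcal O_X$ and large $p$, Lemma 3.1 therefore gives
$$\|\varphi(B_0)\|=\|\varphi(\delta^p(B_0))\|=\|\delta^p(B_0)\|=\|B_0\|. \tag{4.3}$$
By density, $\varphi$ is isometric on $\mathcal O_X^{(0)}$.

Now let $X$ be $(I)$-free. Call a sequence $(t_j)_{j\ge1}$ of nonnegative numbers *admissible* if
$$\|B_0\|\le\|\varphi(B)\|+\sum_{j\ge1}t_j\|B_j\| \tag{4.4}$$
for every self-adjoint matrix $B$ over ${}^0\mathcal O_X$, of any size. Since $B_{-j}=B_j^*$, the sequence $(2,2,\dots)$ is admissible by (4.3) and the triangle inequality.

*Claim. For each $k$, an admissible sequence remains admissible when its $k$-th term is multiplied by $c_k$.*

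Let $B$ be a self-adjoint matrix for which the new inequality is to be checked. By Lemma 3.1, replacing $B$ by $\delta^p(B)$ changes none of the norms in (4.4). So we may assume that $B_0$ has entries in $\mathcal A$ and $B_k$ has entries in $X^k$.

Put $C=T_k^*BT_k$. Since $T_k$ is homogeneous, $C_j=T_k^*B_jT_k$ for all $j$. Since it is a contraction, $\|C_j\|\le\|B_j\|$ and $\|\varphi(C)\|\le\|\varphi(B)\|$. Since it commutes with $\mathcal A$, we have, using (3.1),
$$C_0=B_0\,T_k^*T_k,\qquad C_k=T_k^*\sigma^k(T_k)\,B_k.$$
Hence $\|C_0\|=\|B_0\|$ by (4.1), and $\|C_k\|\le c_k\|B_k\|$ by (4.2). Applying (4.4) to $C$ gives
$$\|B_0\|\le\|\varphi(B)\|+c_kt_k\|B_k\|+\sum_{j\ge1,\ j\ne k}t_j\|B_j\|,$$
which proves the Claim.

Let $B\in{}^0\mathcal O_X$ be self-adjoint, with $B_k=0$ for $k>N$. By the Claim, $(2c_1^m,\dots,2c_N^m,2,2,\dots)$ is admissible for every $m$. Letting $m\to\infty$ gives $\|B_0\|\le\|\varphi(B)\|$. Taking $B=b^*b$, we obtain
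$$\|m_0(b^*b)\|\le\|\varphi(b)\|^2$$
for all $b\in{}^0\mathcal O_X$, and by continuity for all $b\in\mathcal O_X$. As $m_0$ is faithful, $\varphi$ is injective. If $X$ is full, then $X^*X$ is a dense ideal of the unital algebra $\mathcal A$ and so equals $\mathcal A$. This proves (1).

For (2), complete ${}^0\mathcal O_X$ in any $C^*$-norm. The inclusions of $X$ and $\mathcal A$ in the completion form a representation with support $I$, injective on $\mathcal A$. The induced homomorphism is the identity on ${}^0\mathcal O_X$, and it is isometric by (1). So the given norm is that of $\mathcal O_X$.

(ii) Let $\mathcal J$ be a closed ideal of $\mathcal O_X$ and $J=\mathcal J\cap\mathcal A$. Clearly $J\subseteq J_X$, and the identity $a=\sum_{i,j}u_i(u_i^*au_j)u_j^*$ gives $J_X\subseteq J$.

Conversely, fix a closed ideal $J$ with $J_X=J$. The case $J=\mathcal A$ is trivial, so let $J\ne\mathcal A$ and $Y=X/X_J$. The quotient maps $X\to Y$ and $\mathcal A\to\mathcal A/J$ induce a surjection $\pi:\mathcal O_X\to\mathcal O_Y$. Lemma 2.1, applied to $Y$, shows that $\ker\pi\cap\mathcal A=J$.

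Let $\mathcal J$ be any closed ideal with $\mathcal J\cap\mathcal A=J$. It contains $X_J$, since $x^*x\in\mathcal J$ implies $x\in\mathcal J$. So $Y$ is represented in $\mathcal O_X/\mathcal J$ with support $I$, faithfully on $\mathcal A/J$. The quotient map therefore factors as
$$\mathcal O_X\xrightarrow{\ \pi\ }\mathcal O_Y\longrightarrow\mathcal O_X/\mathcal J.$$
The second arrow is injective by (i), because $Y$ is $(I)$-free. Hence $\mathcal J=\ker\pi$. Thus exactly one closed ideal meets $\mathcal A$ in $J$, and the quotient by it is $\mathcal O_Y$.

It remains to identify this ideal with $\mathcal I=\overline{\operatorname{span}}\,\{X^rJ(X^s)^*\}$. The space $\mathcal I$ is self-adjoint and stable under left multiplication by $\mathcal A$ and $X$. It is also stable under left multiplication by $X^*$, because $X^*X^r\subseteq X^{r-1}$ for $r\ge1$ and
$$x^*a=\sum_i(x^*au_i)u_i^*\in JX^*\qquad(x\in X,\ a\in J).$$
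So $\mathcal I$ is a closed ideal with $J\subseteq\mathcal I\subseteq\ker\pi$. Therefore $\mathcal I\cap\mathcal A=J$, and $\mathcal I=\ker\pi$ by the uniqueness just proved. Both maps in the statement evidently preserve inclusions. ∎

**4.3. Corollary** ([KPW, Corollary 4.4]). *If $X$ is $(I)$-free and the only closed $X$-invariant ideals of $\mathcal A$ are $0$ and $\mathcal A$, then $\mathcal O_X$ is simple.*

*Proof.* If $\mathcal J\ne\mathcal O_X$ is a closed ideal, then $\mathcal J\cap\mathcal A$ is $X$-invariant and does not contain $I$, so it is zero. By Theorem 4.2(i), the quotient map $\mathcal O_X\to\mathcal O_X/\mathcal J$ is injective. ∎

**Remark.** Commutation of $T_k$ with $\mathcal A$ was used only to compute $C_0$ and $C_k$. Part (i) therefore holds, with the same proof, if for each $k\ge1$ there is a homogeneous contraction $T_k\in{}^0\mathcal O_X$ such that $b\mapsto T_k^*bT_k$ is completely isometric on $\mathcal A$ and has completely bounded norm less than one on $X^k$.
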